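\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\1}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[Restricted projections to planes via two planks]{Restricted projections to planes in $\R^{3}$: \\ a short proof via two planks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $K \subset \R^{3}$ be a Borel set of Hausdorff dimension $D$, and let $e$ range over a circle on $S^{2}$ other than a great circle. Orponen and Venieri showed that the projection of $K$ to $e^{\perp}$ almost surely has dimension at least $\min\{D,1 + D/3\}$. We give a short proof, which yields a better bound for $\tfrac{3}{2} < D < 3$. It combines Kaufman's energy method with a submodular inequality for two convex sets. It uses no circle tangencies, Fourier analysis, or induction on scales. \end{abstract}

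\maketitle

\section{Introduction}

How far can energy integrals take us when the directions of projection are confined to a curve? For $e \in S^{2}$, let $\pi_{e}$ denote the orthogonal projection of $\R^{3}$ onto $e^{\perp}$. By the theorem of Marstrand \cite{Mar} and Mattila \cite{Ma}, a Borel set $K \subset \R^{3}$ satisfies $\Hd \pi_{e}(K) = \min\{2,\Hd K\}$ for $\calH^{2}$ almost every $e$. When $e$ is confined to a circle, Kaufman's energy argument \cite{Ka}, applied directly, stops at dimension $1$. This note shows that one more elementary inequality carries it far enough to prove the main theorem of Orponen and Venieri \cite{OV}.

\begin{thm}\label{main} Let $W \subset \R^{3}$ be an affine plane with $0 \notin W$, and let $K \subset \R^{3}$ be a Borel set with $\Hd K = D$. Then, for $\calH^{1}$ almost every $e \in S_{W} := S^{2} \cap W$,
\begin{equation}\label{bound} \Hd \pi_{e}(K) \geq \min\left\{D,\frac{2D + 3}{4},\frac{D + 5}{4}\right\} \geq \min\left\{D,1 + \frac{D}{3}\right\}. \end{equation}
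In particular, if $D \leq \tfrac{3}{2}$, then $\Hd \pi_{e}(K) = D$ for $\calH^{1}$ almost every $e \in S_{W}$.
\end{thm}

The right hand side is the bound in \cite{OV}. The second inequality is arithmetic: $(D + 5)/4 \geq 1 + D/3$ for all $D \leq 3$, while $(2D + 3)/4$ is at least $D$ for $D \leq \tfrac{3}{2}$, and at least $1 + D/3$ for $D \geq \tfrac{3}{2}$.

\subsection{Earlier results} The case $D \leq 1$ is due to J\"arvenp\"a\"a, J\"arvenp\"a\"a, Ledrappier and Leikas \cite{JJLL}. The first results beyond it were obtained by F\"assler and Orponen \cite{FO}, Orponen \cite{O}, and D. and R. Oberlin \cite{OO}. The proof in \cite{OV} turns overlaps in the projections into tangencies of planar circles. After pigeonholing, it counts circles tangent to three others at separated points, using Marstrand's three circles lemma.

Stronger results have since been proved by Fourier analysis. Harris \cite{H1,H2} used refined decoupling to reach $\min\{2,D,(2D + 3)/4\}$, which agrees with the first bound in \eqref{bound} for $D \leq 2$. Gan, Guo, Guth, Harris, Maldague and Wang \cite{G} obtained the sharp value $\min\{2,D\}$, for all non-degenerate curves, from the Bourgain--Demeter decoupling theorem for the cone. Liu \cite{Liu} gave a Fourier-free proof of the sharp result for sets having some planar projection of dimension at most $1$. Thus the contribution of this note is the proof rather than the bound, and we do not recover the sharp result for $\tfrac{3}{2} < D < 3$. Beyond basic measure theory, the only result we use is Frostman's lemma.

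\subsection{The idea of the proof} We need to bound the mass of a typical $\delta$-tube parallel to $e \in S_{W}$. We compare it with the mass of a $1 \times \delta^{1/2} \times \delta$ \emph{plank} tangent to the cone over $S_{W}$. Two distant points in a common tube remain in a common tube while $e$ moves by about $\delta$, but they remain in a common plank while $e$ moves by $\delta^{1/2}$. So it suffices to bound the mass of a typical plank.

Take two planks with independent directions. Their intersection is a short tube, and their sum is a slab. Roughly speaking, submodularity says that the product of the masses of the planks is at most the product of the masses of the tube and the slab. The directions of this tube and this slab depend on \emph{two} parameters, and fill open subsets of $S^{2}$. Their masses are therefore controlled by the classical, unrestricted energy estimates.

The ingredients have a history. Planks, and their relation to tangencies, are familiar from Wolff's work \cite{Wo}. Lemma \ref{submodular} is a version of the submodularity of Shannon entropy. The use of submodularity to estimate anisotropic boxes, including planks, is due to B\'enard and He \cite{BH}, and related arguments with sums and intersections of random subspaces appear in \cite{BHZ,Lin}. The multiplicity function below is the one from \cite{OV}. To our knowledge, the deduction of Theorem \ref{main} from these ingredients is new.

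\subsection{Where $3/2$ comes from} Here is an informal count for an $s$-dimensional measure, $1 < s < 2$. The short tube typically has mass at most $\delta^{s}$, and the slab at most $\delta^{1/2}$. So a plank has mass at most $\delta^{s/2 + 1/4}$. Passing from planks to long tubes gains a factor $\delta^{1/2}$, and $s/2 + 3/4 \geq s$ precisely when $s \leq \tfrac{3}{2}$.

\begin{notation} Let $\calP$ be the space of real polynomials $f(x) = a + bx + cx^{2}$, with the norm $\|f\| = \max\{|a|,|b|,|c|\}$. The letters $a,b,c$ always denote the coefficients of $f$. The parameters $\theta,\phi$ range over $[0,1]$. Constants implicit in $\lesssim$ depend only on $s,\alpha,\beta$ and $\mu$, which are fixed below. \end{notation}

\section{Proof of the theorem}

\subsection{Reduction to polynomials, and the geometry of two planks} We may assume that $D > 0$ and that $S_{W}$ has more than one point. After a rotation,
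\[ S_{W} = \{(k\cos \omega,k\sin \omega,h) : \omega \in \R\} \]
with $h,k > 0$. By rotational symmetry, it suffices to treat the arc $0 \leq \omega \leq \pi/2$. Let $e(\theta)$ be its point with $\omega = 2\arctan \theta$. The linear map $\Lambda f := (k(c - a),-kb,h(c + a))$ is an isomorphism $\calP \to \R^{3}$, and it sends $(x - \theta)^{2}$ to $(1 + \theta^{2})e(\theta)$. Hence $\pi_{e(\theta)} \circ \Lambda$ has the same kernel as
\[ J_{\theta}f := (f(\theta),f'(\theta)), \]
so the two maps differ by a linear isomorphism of their images. Replacing $K$ by $\Lambda^{-1}(K)$, we are left to bound $\Hd J_{\theta}(K)$ for $K \subset \calP$ and almost every $\theta \in [0,1]$.

Fix $0 < s < D$, $0 < \alpha < \min\{s,2\}$ and $0 < \beta < \min\{s,1\}$. By Frostman's lemma \cite[Chapter 8]{Ma2}, there is a Borel probability measure $\mu$, supported on a compact subset of $K$ of diameter at most $1$, such that
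\begin{equation}\label{energy} \iint \|p' - p\|^{-s} \, d\mu(p') \, d\mu(p) < \infty. \end{equation}
For $r > 0$ and $0 < \sigma \leq 1$, define the plank
\[ P_{\theta} = P_{\theta}(r,\sigma) := \{f \in \calP : |f(\theta)| \leq r\sigma^{2}, \ |f'(\theta)| \leq r\sigma, \ |c| \leq r\}. \]

\begin{lemma}\label{geometry} Write $\Delta := |\theta - \phi|$. For every $f \in \calP \setminus \{0\}$,
\begin{align} \iint \1_{2(P_{\theta} \cap P_{\phi})}(f) \, \Delta^{4} \, d\theta \, d\phi & \lesssim r^{s}\sigma^{s + \alpha}\|f\|^{-s}, \label{cap}\\
\iint \1_{2(P_{\theta} + P_{\phi})}(f) \, \Delta \, d\theta \, d\phi & \lesssim r^{s}\sigma^{\beta}\|f\|^{-s}. \label{sum} \end{align}
\end{lemma}

\begin{proof} Put $\xi := \theta + \phi$ and $\eta := \theta\phi$, and define
\begin{align*} Lf & := f - c(x - \theta)(x - \phi) = (a - c\eta) + (b + c\xi)x, \\
\ell f & := f(\theta) + \tfrac{1}{2}(\phi - \theta)f'(\theta) = a + \tfrac{1}{2}b\xi + c\eta. \end{align*}
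We first check the Marstrand--Mattila type estimates
\begin{equation}\label{kernel} \iint \|Lf\|^{-\alpha} \, \Delta \, d\theta \, d\phi \lesssim \|f\|^{-\alpha}, \qquad \iint |\ell f|^{-\beta} \, \Delta \, d\theta \, d\phi \lesssim \|f\|^{-\beta}. \end{equation}
Normalise $\|f\| = 1$. The map $(\theta,\phi) \mapsto (\xi,\eta)$ is at most two-to-one with Jacobian $\Delta$, so it suffices to integrate against $d\xi \, d\eta$ on $[0,2] \times [0,1]$. If $|c| \geq \tfrac{1}{4}$, use the two coefficients of $Lf$ as variables, and $\alpha < 2$. Otherwise $\|Lf\| \geq \tfrac{1}{2}$ throughout. If $\max\{|b|,|c|\} \geq \tfrac{1}{4}$, then $\ell f$ has slope at least $\tfrac{1}{8}$ in absolute value in $\xi$ or in $\eta$, and we use $\beta < 1$. Otherwise $|\ell f| \geq \tfrac{1}{2}$ throughout. This proves \eqref{kernel}.

Let $f \in 2(P_{\theta} \cap P_{\phi})$. Since $Lf$ is affine and agrees with $f$ at $\theta$ and $\phi$, we have $\|Lf\| \lesssim r\sigma^{2}/\Delta$. Since $2c(\theta - \phi) = f'(\theta) - f'(\phi)$, we also have $\|f\| \lesssim |J_{\theta}f| + |c| \lesssim r\sigma/\Delta$. Therefore
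\[ \1_{2(P_{\theta} \cap P_{\phi})}(f) \lesssim \left(\frac{r\sigma^{2}}{\Delta\|Lf\|}\right)^{\alpha}\left(\frac{r\sigma}{\Delta\|f\|}\right)^{s - \alpha}. \]
As $\Delta^{4 - s} \leq \Delta$, this and \eqref{kernel} give \eqref{cap}.

Next, $|\ell f| \leq 2r\sigma$ and $\|f\| \lesssim r$ on $P_{\theta}$. The same holds on $P_{\phi}$, because $\ell$ is symmetric in $\theta$ and $\phi$. Since $\ell$ is linear,
\[ \1_{2(P_{\theta} + P_{\phi})}(f) \lesssim \left(\frac{r\sigma}{|\ell f|}\right)^{\beta}\left(\frac{r}{\|f\|}\right)^{s - \beta}, \]
and \eqref{kernel} gives \eqref{sum}. \end{proof}

\subsection{A small moment of the multiplicity function} Our goal is to estimate
\[ m_{\delta}(p,\theta) := \mu(\{p' \in \calP : |J_{\theta}p' - J_{\theta}p| \leq \delta\}). \]
We begin with the submodular inequality.

\begin{lemma}\label{submodular} If $A,B \subset \calP$ are compact, convex, symmetric neighbourhoods of $0$, then
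\[ \int \frac{\mu(p + A)\,\mu(p + B)}{\mu(p + 2(A \cap B))\,\mu(p + 2(A + B))} \, d\mu(p) \leq 1. \]
\end{lemma}

\begin{proof} Write $G := A + B$, and $E_{u,v} := (u + A) \cap (v + B)$ for $u,v \in \spt \mu$. The numerator equals $\iint \1_{E_{u,v}}(p) \, d\mu(u) \, d\mu(v)$. If $p \in E_{u,v}$, then
\[ E_{u,v} \subset p + 2(A \cap B), \qquad u + G \subset p + 2G, \qquad v \in u + G. \]
Consequently,
\[ \int_{E_{u,v}} \frac{d\mu(p)}{\mu(p + 2(A \cap B))\,\mu(p + 2G)} \leq \frac{\1_{u + G}(v)}{\mu(u + G)}. \]
Integrate this in $v$, and then in $u$. \end{proof}

From now on, $q := 1/10$. All $L^{\rho}$ quasi-norms are taken with respect to the probability measure $d\mu(p) \, d\theta \, d\phi$.

\begin{lemma}\label{plank} The function $M(p,\theta) := \mu(p + P_{\theta}(r,\sigma))$ satisfies
\[ \|M\|_{L^{q}} \lesssim r^{s}\sigma^{(s + \alpha + \beta)/2}. \]
\end{lemma}

\begin{proof} Set
\[ X := \Delta^{4}\mu(p + 2(P_{\theta} \cap P_{\phi})), \qquad Y := \Delta \, \mu(p + 2(P_{\theta} + P_{\phi})). \]
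Lemma \ref{geometry} with $f = p' - p$, together with \eqref{energy}, gives $\|X\|_{L^{1}} \lesssim r^{s}\sigma^{s + \alpha}$ and $\|Y\|_{L^{1}} \lesssim r^{s}\sigma^{\beta}$. Let $Z$ be the integrand in Lemma \ref{submodular} for $A = P_{\theta}$ and $B = P_{\phi}$. Then $\|Z\|_{L^{1}} \leq 1$, and $M(p,\theta)M(p,\phi) = XYZ\Delta^{-5}$ almost everywhere. Apply Cauchy--Schwarz in $p$, and then H\"older's inequality with $1/q = 1 + 1 + 1 + 7$:
\[ \|M\|_{L^{q}}^{2} \leq \|M(p,\theta)M(p,\phi)\|_{L^{q}} \leq \|X\|_{L^{1}}\|Y\|_{L^{1}}\|Z\|_{L^{1}}\|\Delta^{-5}\|_{L^{1/7}}. \]
The last factor is a finite constant, because $5/7 < 1$. \end{proof}

\begin{lemma}\label{tube} Let $t := \min\{s,(2 + s + \alpha + \beta)/4\}$. If $\delta = 4^{-n}$ with $n \in \{0,1,2,\ldots\}$, then
\[ \iint m_{\delta}(p,\theta)^{q} \, d\theta \, d\mu(p) \lesssim (n + 1)\delta^{tq}. \]
\end{lemma}

\begin{proof} For $0 \leq j \leq n$, put $\sigma := 2^{-j}$ and $r := 4^{j}\delta \leq 1$, so that $\delta = r\sigma^{2}$. Let
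\[ T_{\theta}^{j} := \{f \in \calP : |J_{\theta}f| \leq \delta, \ r/4 < |c| \leq r\}, \]
omitting the lower bound on $|c|$ when $j = 0$. Since $\diam(\spt \mu) \leq 1$ and $q < 1$,
\[ m_{\delta}(p,\theta)^{q} \leq \sum_{j = 0}^{n} \mu(p + T_{\theta}^{j})^{q}, \qquad p \in \spt \mu. \]
Fix $j$, and note two facts.
\begin{itemize}
\item[(i)] If $|\theta - \phi| \leq \sigma$, then $T_{\theta}^{j} \subset P_{\phi}(3r,\sigma)$, by Taylor's formula.
\item[(ii)] For each $f$, the set $\{\theta : f \in T_{\theta}^{j}\}$ has length at most $4\sigma^{2}$. This is trivial for $j = 0$. For $j \geq 1$, the condition $|f'(\theta)| \leq \delta$ confines $\theta$ to an interval of length $\delta/|c| \leq 4\sigma^{2}$.
\end{itemize}
Let $I \subset [0,1]$ be a dyadic interval of length $\sigma$, and let $\phi \in I$. By Jensen's inequality, and then Fubini's theorem with (i) and (ii),
\[ \frac{1}{\sigma}\int_{I} \mu(p + T_{\theta}^{j})^{q} \, d\theta \leq \left(\frac{1}{\sigma}\int_{I} \mu(p + T_{\theta}^{j}) \, d\theta\right)^{q} \leq \big(4\sigma \, \mu(p + P_{\phi}(3r,\sigma))\big)^{q}. \]
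Integrate over $\phi \in I$, sum over $I$, and integrate in $p$. By Lemma \ref{plank},
\[ \|\mu(p + T_{\theta}^{j})\|_{L^{q}} \lesssim r^{s}\sigma^{1 + (s + \alpha + \beta)/2} \leq r^{t}\sigma^{2t} = \delta^{t}. \]
Summing the $q$th powers over $j$ completes the proof. \end{proof}

\subsection{From the moment estimate to Hausdorff dimension}

\begin{proof}[Proof of Theorem \ref{main}] Let $0 < \tau < t$. By Lemma \ref{tube},
\[ \iint \sum_{n \geq 0} \big(4^{n\tau}m_{4^{-n}}(p,\theta)\big)^{q} \, d\mu(p) \, d\theta < \infty. \]
So, for almost every $\theta$, the sum is finite for $\mu$ almost every $p$. For such a $\theta$, there are $C < \infty$ and a Borel set $E \subset K$ with $\mu(E) > 0$ such that $m_{4^{-n}}(p,\theta) \leq C4^{-n\tau}$ for all $p \in E$ and $n \geq 0$. Hence every set $U \subset \R^{2}$ which meets $J_{\theta}(E)$ and has diameter at most $1$ satisfies
\[ \mu(J_{\theta}^{-1}(U)) \leq 4^{\tau}C(\diam U)^{\tau}. \]
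Summing over a cover of $J_{\theta}(E)$ gives $\calH^{\tau}(J_{\theta}(E)) \geq \mu(E)/(4^{\tau}C) > 0$. Thus $\Hd J_{\theta}(K) \geq \tau$.

Let $\tau,\alpha,\beta$, and finally $s$, increase to their upper limits along sequences. We obtain, for almost every $\theta$,
\[ \Hd J_{\theta}(K) \geq \min\left\{D,\frac{2 + D + \min\{D,2\} + \min\{D,1\}}{4}\right\}. \]
For $D \leq 1$ the right hand side equals $D$, and for $D \geq 1$ it equals the first minimum in \eqref{bound}. This proves \eqref{bound}. The last assertion of the theorem follows, since projections do not increase dimension. \end{proof}

\begin{thebibliography}{99}

\bibitem{BH} T. B\'enard and W. He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, arXiv:2409.03300.

\bibitem{BHZ} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^{d}$}, arXiv:2508.09076.

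\bibitem{FO} K. F\"assler and T. Orponen, \emph{On restricted families of projections in $\R^{3}$}, Proc. London Math. Soc. (3) \textbf{109} (2014), 353--381.

\bibitem{G} S. Gan, S. Guo, L. Guth, T. L. J. Harris, D. Maldague and H. Wang, \emph{On restricted projections to planes in $\R^{3}$}, arXiv:2207.13844.

\bibitem{H1} T. L. J. Harris, \emph{Improved bounds for restricted projection families via weighted Fourier restriction}, arXiv:1911.00615.

\bibitem{H2} T. L. J. Harris, \emph{Restricted families of projections onto planes: the general case of nonvanishing geodesic curvature}, arXiv:2107.14701.

\bibitem{JJLL} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, F. Ledrappier and M. Leikas, \emph{One-dimensional families of projections}, Nonlinearity \textbf{21} (2008), 453--463.

\bibitem{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

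\bibitem{Lin} Z. Lin, \emph{Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups}, arXiv:2511.15696.

\bibitem{Liu} J. Liu, \emph{Restricted projections to hyperplanes in $\R^{n}$}, arXiv:2604.14662.

\bibitem{Mar} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.

\bibitem{Ma} P. Mattila, \emph{Hausdorff dimension, orthogonal projections and intersections with planes}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 227--244.

\bibitem{Ma2} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{OO} D. Oberlin and R. Oberlin, \emph{Application of a Fourier restriction theorem to certain families of projections in $\R^{3}$}, arXiv:1307.5039.

\bibitem{O} T. Orponen, \emph{Hausdorff dimension estimates for restricted families of projections in $\R^{3}$}, arXiv:1304.4955.

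\bibitem{OV} T. Orponen and L. Venieri, \emph{Improved bounds for restricted families of projections to planes in $\R^{3}$}, arXiv:1711.08934.

\bibitem{Wo} T. Wolff, \emph{Local smoothing type estimates on $L^{p}$ for large $p$}, Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\end{thebibliography}

\end{document}
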